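\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{ex}[teo]{Example}
\numberwithin{equation}{section}

\newcommand{\Abb}{{\mathbb A}}
\newcommand{\Cbb}{{\mathbb C}}
\newcommand{\Pbb}{{\mathbb P}}
\newcommand{\Qbb}{{\mathbb Q}}
\newcommand{\Scal}{{\mathcal S}}
\newcommand{\Ocal}{{\mathcal O}}
\newcommand{\Jcal}{{\mathcal J}}
\newcommand{\Vcal}{{\mathcal V}}
\newcommand{\afr}{{\mathfrak a}}
\newcommand{\bfr}{{\mathfrak b}}
\newcommand{\cfr}{{\mathfrak c}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\pr}{pr}

\begin{document}
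\title{Klt singularities and multiplier ideals of spherical pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all the klt pairs and all the log canonical pairs $(X,D)$ in which $X$ is a spherical variety and $D$ is a $\Qbb$-divisor stable under a Borel subgroup. The criterion bounds the coefficients of $D$ and of finitely many translates of $D$ by a Weyl group. For horospherical varieties the group is trivial, and the criterion is a theorem of Pasquier. We also compute the multiplier ideals of all these pairs, by means of a finite set of valuations that does not depend on $D$.
\end{abstract}

\section{Introduction}

Let $G$ be a connected reductive group over $\Cbb$, with Borel subgroup $B$. Let $X$ be a spherical $G$-variety and let $D$ be a $B$-stable $\Qbb$-divisor with $K_X+D$ $\Qbb$-Cartier. For $(X,D)$ to be klt, the coefficients of $D$ must be smaller than $1$. V.~Alexeev and M.~Brion \cite{AB} showed that this suffices for effective $D$, provided that the part of $D$ which is not $G$-stable is first moved to general position in its linear system. B.~Pasquier \cite{Pas16} proved that $D$ need not be moved when $X$ is horospherical, and E.~Smirnov \cite{Smi} gave another proof for flag varieties. For embeddings of reductive groups and some related varieties, there are log canonicity results in \cite[Section~5]{AB} and Frobenius splittings compatible with the colors in \cite{HT,Tan}. The case of a general spherical variety was left open in \cite[end of Section~5]{Pas17}.

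The bound on the coefficients does not suffice in general. The plane $\Pbb^2$ is spherical under the group of a smooth conic $Q$, and the only other $B$-stable curve is a tangent line $L$. The pair $(\Pbb^2,aQ+bL)$ is not klt when $a+b\geq 3/2$.

In this paper we give the answer for every spherical variety. Let $\Scal'$ be the set of simple roots $\alpha$ such that $\alpha$ or $2\alpha$ is a spherical root of $X$. Let $\delta_\alpha(D)$ be the sum of the coefficients of the two colors moved by $\alpha$ in the first case, and twice the coefficient of the unique such color in the second. Let $f_{2\alpha}$ be a rational $B$-eigenfunction of weight $2\alpha$, and put
$$s_\alpha\cdot D=D+\tfrac12\bigl(1-\delta_\alpha(D)\bigr)\Div(f_{2\alpha}).$$
Suppose that the coefficients of $D$ are smaller than $1$. We prove that:
\begin{itemize}
\item if $\delta_\alpha(D)\leq 1$ for all $\alpha\in\Scal'$, then $(X,D)$ is klt;
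\item if $\delta_\alpha(D)>1$ for some $\alpha\in\Scal'$, then $(X,D)$ is klt if and only if $(X,s_\alpha\cdot D)$ is klt.
\end{itemize}
The second rule can be applied only finitely many times in a row, so the two rules decide every case. They amount to an explicit finite list of linear inequalities on $D$, and they have log canonical analogues (Theorem~\ref{th:main}). Pasquier's statement therefore holds whenever $\Scal'=\emptyset$, and it fails for every other complete $\Qbb$-factorial spherical variety. We then go from the criterion to the multiplier ideal of $(X,D)$, and hence to its non-klt locus (Theorem~\ref{th:mult}).

The study of spherical varieties one minimal parabolic subgroup at a time goes back to D.~Luna \cite{Luna} and F.~Knop \cite{Knop95}. The second rule is a geometric counterpart of the functional equations of $p$-adic spherical functions. Under some hypotheses, Y.~Sakellaridis \cite{Sak} expresses these functions in terms of the positive Weyl translates of the colors. His formula suggested the shape of our inequalities, although we do not use it.

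The proof is organized as follows. In section~3, we compute log discrepancies along the projective line attached to a minimal parabolic subgroup, and we obtain the second rule. In section~4, we prove the first rule and the criterion. In section~5, we treat multiplier ideals. The facts on valuations of a field $K(t)$ used in these sections are proved in section~6.

\section{Notations and definitions}

The ground field is $\Cbb$. The divisor of a pair is not assumed to be effective.

A \emph{divisorial valuation on} a normal variety $Y$ is a valuation $v=c\ord_F$, where $c\in\Qbb_{>0}$ and $F$ is a prime divisor of a normal variety $Y'$ with a birational morphism $\pi:Y'\to Y$. Its center is the closure of $\pi(F)$. If $K_Y+\Gamma$ is $\Qbb$-Cartier, its log discrepancy is
$$A_{Y,\Gamma}(v)=c\bigl(1+\ord_F(K_{Y'}-\pi^*(K_Y+\Gamma))\bigr).$$
We write $A_\Gamma(v)$ when $Y$ is clear.

\begin{defi}
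The pair $(Y,\Gamma)$ is \emph{klt} (resp. \emph{lc}) if $A_\Gamma(v)>0$ (resp. $\geq0$) for all divisorial valuations $v$ on $Y$. Its \emph{multiplier ideal} $\Jcal(Y,\Gamma)$ is the sheaf whose sections on an open set $\Omega$ are the $g\in\Cbb(Y)$ such that $v(g)+A_\Gamma(v)>0$ for all divisorial valuations $v$ on $\Omega$.
\end{defi}

\begin{rem}\label{rem:snc}
\begin{enumerate}
\item Let $Y$ be smooth and let $\Gamma$ have simple normal crossings. The pair is klt (resp. lc) if the coefficients are $<1$ (resp. $\leq 1$). If one prime divisor $F$ has coefficient $1$ and all others have coefficient $<1$, then $A_\Gamma(v)>0$ unless $v$ is a multiple of $\ord_F$. See \cite[Corollary~2.31]{KM}.
\item If $B$ acts on $Y$ and stabilizes $\Gamma$, there is a $B$-equivariant log resolution. So the klt and lc conditions can be tested on $B$-invariant valuations.
\end{enumerate}
\end{rem}

Fix a maximal torus of $B$. Let $\Scal$ be the set of simple roots. For $\alpha\in\Scal$, let $\varpi_\alpha$, $s_\alpha$ and $P_\alpha\supset B$ be the associated fundamental weight, reflection and minimal parabolic subgroup.

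Let $X$ be a spherical $G$-variety, that is, a normal $G$-variety with an open $B$-orbit $X^\circ$. Put $K=\Cbb(X)$, with the action $(g\cdot f)(x)=f(g^{-1}x)$. Let $M$ be the lattice of weights of $B$-eigenfunctions in $K$. For $\lambda\in M$, let $\Div(\lambda)$ be the divisor of an eigenfunction of weight $\lambda$; we extend this notation linearly to $M_\Qbb$. A \emph{color} is a $B$-stable prime divisor that is not $G$-stable. For a $B$-stable prime divisor $E$, we write $d_E(D)$ for the coefficient of $E$ in $D$. We use the following standard facts; see \cite{Tim} for a general reference.

\begin{enumerate}[label=(S\arabic*)]
\item The orbit $X^\circ$ is affine, and its complement is the union of the finitely many $B$-stable prime divisors. Every divisor is linearly equivalent to a $B$-stable one.

\item\label{S:tor} There is a proper birational $G$-morphism $f:V\to X$ with $V$ smooth and \emph{toroidal}, meaning that no color of $V$ contains a $G$-orbit. Let $Z\subset V$ be an irreducible closed $G$-stable subset of codimension $l$. By the local structure theorem \cite{BP}, there is an open subset $\Abb^l\times Y_0$ of $V$ which meets $Z$ in $\{0\}\times Y_0$, which meets no color, and in which $X^\circ=(\Cbb^*)^l\times Y_0$.

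\item\label{S:can} There is a rational form of top degree whose divisor, on $X$ and on $V$, is $-\sum_E m_EE$. The sum is over all $B$-stable prime divisors, all $m_E$ are $\geq1$, and $m_E=1$ when $E$ is $G$-stable \cite[Proposition~4.1]{Bri}.

\item\label{S:col} Let $\alpha\in\Scal$ and let $E$ be a $B$-stable prime divisor. Put
$$\widetilde E=\{(Bp,x)\in (B\backslash P_\alpha)\times X\ \mid\ px\in E\},$$
and let $\delta_\alpha(E)$ be the degree of $\widetilde E$ over $X$. It is $0$ if $E$ is $P_\alpha$-stable. Otherwise it is positive, and $E$ is a color \emph{moved by} $\alpha$. We extend $\delta_\alpha$ linearly. Then $\delta_\alpha(\Div(\lambda))=\langle\lambda,\alpha^\vee\rangle$ and $\sum_E\delta_\alpha(E)\leq 2$. Equality holds exactly when $\alpha$ or $2\alpha$ is a spherical root, that is, when $\alpha\in\Scal'$. In this case $\alpha\in M_\Qbb$, and the colors moved by $\alpha$ have coefficient $1$ in
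$$R_\alpha:=\Div(\alpha).$$
See \cite{Luna} and \cite[Section~2]{Knop14}.
\end{enumerate}

\begin{defi}
Let $W'$ be the group generated by the $s_\alpha$ with $\alpha\in\Scal'$. For a $B$-stable $\Qbb$-divisor $D$ and $w\in W'$, put
$$\chi_D=\sum_{\alpha\in\Scal}(1-\delta_\alpha(D))\varpi_\alpha\qquad\text{and}\qquad w\cdot D=D+\Div(\chi_D-w\chi_D).$$
\end{defi}

The weight $\chi_D-w\chi_D$ lies in the span of $\Scal'$, hence in $M_\Qbb$. By \ref{S:col} we have $\chi_{w\cdot D}=w\chi_D$. So this is an affine action of $W'$, and
$$s_\alpha\cdot D=D+(1-\delta_\alpha(D))R_\alpha .$$

From now on, $D$ is a $B$-stable $\Qbb$-divisor of $X$ with $K_X+D$ $\Qbb$-Cartier. Then $K_X+w\cdot D$ is $\Qbb$-Cartier too. We fix $f:V\to X$ as in \ref{S:tor} and define $D_V$ by $K_V+D_V=f^*(K_X+D)$, so that $A_{X,D}=A_{V,D_V}$. The exceptional divisors of $f$ are $G$-stable. Hence $\delta_\alpha(D_V)=\delta_\alpha(D)$ and $(w\cdot D)_V=w\cdot D_V$.

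Finally, let $v$ be a divisorial valuation of a function field $K$, and fix an extension of $v$ to an algebraic closure $\overline K$. For $c\in\overline K$ and $r\in\Qbb$, we denote by $[v;c,r]$ the restriction to $K(t)$ of the valuation
$$\sum_j g_j(t-c)^j\longmapsto\min_j\bigl(v(g_j)+jr\bigr)\qquad(g_j\in\overline K).$$
It takes the value $\min(r,v(c-a))$ on $t-a$, and it is unchanged if $c$ is replaced by any $c'$ with $v(c-c')\geq r$. The \emph{Gauss extension} of $v$ is $[v;0,0]$.

\section{Minimal parabolic subgroups and reflections of pairs}

The goal of this section is the following statement.

\begin{teo}\label{th:refl}
Let $\alpha\in\Scal'$ satisfy $\delta_\alpha(D)>1$. Suppose that the colors moved by $\alpha$ have coefficient $<1$ (resp. $\leq1$) in $D$. Then $(X,D)$ is klt (resp. lc) if and only if $(X,s_\alpha\cdot D)$ is klt (resp. lc).
\end{teo}

We may replace $(X,D)$ by $(V,D_V)$, so we work on $V$ throughout the section. Let $\alpha$ be any simple root. Choose a parametrization $x_\alpha(t)$ of its root subgroup and a representative $n$ of $s_\alpha$. The map $t\mapsto Bnx_\alpha(t)$ identifies $B\backslash P_\alpha$ with $\Pbb^1$, and the coset $B$ is the point $\infty$. Define $\pr,m:\Abb^1\times V\to V$ by
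$$\pr(t,x)=x,\qquad m(t,x)=nx_\alpha(t)x .$$
We regard $K$ as a subfield of $K(t)$ by means of $\pr$. The map $\sigma(t,x)=(t,m(t,x))$ is an automorphism of $\Abb^1\times V$ with $m=\pr\circ\sigma$.

\begin{lem}\label{lem:q}
For each $B$-stable prime divisor $E$ of $V$, there is a monic polynomial $q_E\in\Cbb[X^\circ][t]$ of degree $\delta_\alpha(E)$ such that
\begin{equation}\label{eq:pull}
m^*E=\pr^*E+\Div(q_E).
\end{equation}
The product $q=\prod_Eq_E$ has at most two roots $a_j\in\overline K$, and they are simple. It has two roots exactly when $\alpha\in\Scal'$, and then $h=(a_1-a_2)^2\in\Cbb[X^\circ]$ satisfies $\Div(h)=-2R_\alpha$.
\end{lem}

\begin{proof}
The prime divisor $\widetilde E$ of $\Pbb^1\times V$ restricts to $m^*E$ on $\Abb^1\times V$ and to $E$ on $\{\infty\}\times V$. Let $q_E\in K[t]$ be the monic equation of its generic fiber over $V$, and put $e=\delta_\alpha(E)$. Then
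$$\Div(t^{-e}q_E)=\widetilde E-e(\{0\}\times V)-\Pbb^1\times\Gamma$$
for some divisor $\Gamma$ of $V$. The function $t^{-e}q_E$ restricts to $1$ on $\{\infty\}\times V$, so $\Gamma=E$. This proves \eqref{eq:pull}, which also shows that the coefficients of $q_E$ are regular outside $E$. The assertions on the roots follow from \ref{S:col}, because the $\widetilde E$ are distinct and reduced.

For $b\in B$, there is $c_b\in\Cbb$ such that $nx_\alpha(t)b\in Bnx_\alpha(\alpha(b)^{-1}t+c_b)$ for all $t$. So the roots of $q$ at $bx$ are the images of its roots at $x$ under an affine map of ratio $\alpha(b)$. Thus $h(bx)=\alpha(b)^2h(x)$, and $h$ has weight $-2\alpha$.
\end{proof}

Let $d_j$ be the coefficient in $D$ of the color $E$ with $q_E(a_j)=0$, so that $\sum_jd_j=\delta_\alpha(D)$. Let $v$ be a divisorial valuation on $V$, and let $v(c)\geq0$ and $r\geq0$. By \eqref{eq:pull} and Proposition~\ref{prop:line},
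\begin{equation}\label{eq:A}
A_{m^*D}([v;c,r])=A_D(v)+r-\sum_jd_j\min\bigl(r,v(c-a_j)\bigr).
\end{equation}
If $\alpha\in\Scal'$, we put $a_0=(a_1+a_2)/2\in\Cbb[X^\circ]$ and
$$v^\sharp=[v;a_0,v(h)/2]=[v;a_1,v(a_1-a_2)].$$
When $v(a_0)\geq 0$ and $v(h)\geq0$, formula \eqref{eq:A} gives
\begin{equation}\label{eq:sharp}
A_{m^*D}(v^\sharp)=A_D(v)+(1-\delta_\alpha(D))\,v(h)/2=A_{s_\alpha\cdot D}(v).
\end{equation}

Now suppose that $v$ is $B$-invariant, with center $Z$. Define a valuation $\hat v$ of $K(t)$ by $\hat v(g\circ\sigma)=[v;0,0](g)$. It has center $m^{-1}(Z)$, and
$$\hat v(g\circ m)=v(g)\quad(g\in K),\qquad A_{m^*D}(\hat v)=A_D(v).$$
Let $v^\alpha$ be the restriction of $\hat v$ to $K$. The Gauss extension is computed by specializing $t$ to a general complex number. Hence $v^\alpha(g)=v(p\cdot g)$ for general $p\in P_\alpha$; this is the averaging of \cite{LV}. So $v^\alpha$ is $P_\alpha$-invariant, and its center is $\overline{P_\alpha Z}$.

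If $v$ is already $P_\alpha$-invariant, the same specialization gives $\hat v=[v;0,0]$. Then $[v;0,0](q)=0$ by \eqref{eq:pull}, which means that
\begin{equation}\label{eq:int}
v(a_j)\geq0\quad\text{for all $j$, when $v$ is $P_\alpha$-invariant.}
\end{equation}

\begin{lem}\label{lem:e}
Let $\alpha\in\Scal'$ and let $v$ be a $P_\alpha$-invariant divisorial valuation on $V$. The formula
$$e_\alpha(v)(g)=v^\sharp(g\circ m)$$
defines a $B$-invariant divisorial valuation $e_\alpha(v)$ on $V$, and $A_D(e_\alpha(v))=A_{s_\alpha\cdot D}(v)$ for all $D$.
\end{lem}

\begin{proof}
Let $\gamma\in P_\alpha$ act on $\Pbb^1\times V$ by $(Bp,x)\mapsto(Bp\gamma^{-1},\gamma x)$. This action preserves $v$ and the divisors $\widetilde E$. It transforms $t$ by a homography with constant coefficients, so it also preserves the Gauss extension of $v$. By \eqref{eq:int}, $v^\sharp$ is the point of the Berkovich line over $(K,v)$ at which the paths from the Gauss point to $a_1$ and to $a_2$ separate. Hence $v^\sharp$ is $P_\alpha$-invariant.

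The map $(Bp,x)\mapsto[p^{-1},px]$ is an equivariant isomorphism from $\Pbb^1\times V$ to $P_\alpha\times^BV$, given by $\sigma$ over $\Abb^1$. By repeatedly blowing up its center and normalizing, we realize $v^\sharp$ by a $P_\alpha$-stable prime divisor of an equivariant model \cite[Lemma~2.45]{KM}. This model has the form $P_\alpha\times^BV'$, and the divisor has the form $P_\alpha\times^BF$ for a $B$-stable prime divisor $F$ of $V'$. So $v^\sharp=\hat v'$ for a multiple $v'$ of $\ord_F$. Then $v'=e_\alpha(v)$, and \eqref{eq:sharp} gives its log discrepancy.
\end{proof}

\begin{prop}\label{prop:ineq}
Let $\alpha\in\Scal$, and suppose that the colors moved by $\alpha$ have coefficient $\leq1$ in $D$. Let $v$ be a $B$-invariant divisorial valuation on $V$ that is not a multiple of the order along one of these colors. Then $v^\alpha$ is divisorial, and
$$A_D(v)\geq\begin{cases}A_D(v^\alpha)&\text{if }\delta_\alpha(D)\leq1,\\ A_{s_\alpha\cdot D}(v^\alpha)&\text{if }\delta_\alpha(D)>1.\end{cases}$$
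\end{prop}

\begin{proof}
Let $Z$ be the center of $v$. If $v^\alpha$ were trivial, then $P_\alpha Z$ would be dense, so $Z$ would be a color moved by $\alpha$. This is excluded. By Proposition~\ref{prop:line}, $v^\alpha$ is divisorial and $\hat v=[v^\alpha;c,r]$ with $v^\alpha(c)\geq0$ and $r\geq0$.

Put $r_j=\min(r,v^\alpha(c-a_j))$. It lies in $[0,r]$ by \eqref{eq:int}. By \eqref{eq:A}, we have $A_D(v)-A_D(v^\alpha)=r-\sum_jd_jr_j$. If $q$ has at most one root, then $\delta_\alpha(D)\leq1$ and this difference is nonnegative. Otherwise, number the roots so that $r_1\geq r_2$. Then
$$r-d_1r_1-d_2r_2=(r-r_1)+(1-d_1)(r_1-r_2)+(1-\delta_\alpha(D))r_2\geq(1-\delta_\alpha(D))r_2 .$$
Moreover $0\leq r_2\leq v^\alpha(a_1-a_2)=v^\alpha(h)/2$. The first case follows from the lower bound on $r_2$. The second follows from the upper bound and \eqref{eq:sharp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:refl}]
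Put $D'=s_\alpha\cdot D$. Then $\delta_\alpha(D')=2-\delta_\alpha(D)<1$, and the colors moved by $\alpha$ have smaller coefficients in $D'$ than in $D$. Consider the condition
$$(*)\qquad A_{D'}(v)>0\text{ for every $P_\alpha$-invariant divisorial valuation $v$ on $V$.}$$
By Proposition~\ref{prop:ineq}, applied to $D$ and to $D'$, condition $(*)$ implies that both pairs are klt. Conversely, $(*)$ clearly holds if $(V,D')$ is klt, and it holds by Lemma~\ref{lem:e} if $(V,D)$ is klt. The lc case is the same, with weak inequalities.
\end{proof}

\section{Spherical pairs}

For an affine function $\varphi$ on the space of $B$-stable $\Qbb$-divisors of $X$, let $\vec\varphi$ be its linear part. For $\alpha\in\Scal'$ we have
\begin{equation}\label{eq:phi}
\varphi(s_\alpha\cdot D)=\varphi(D)+(1-\delta_\alpha(D))\,\vec\varphi(R_\alpha).
\end{equation}

\begin{defi}
Let $\Phi(X)$ be the smallest set of affine functions that contains the coefficient functions $d_E$, and that contains $\varphi\circ s_\alpha$ whenever $\varphi\in\Phi(X)$, $\alpha\in\Scal'$ and $\vec\varphi(R_\alpha)<0$.
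\end{defi}

This set is finite, since its elements have the form $d_E\circ w$ with $w\in W'$. It depends only on the numbers $\delta_\alpha(E)$ and $d_E(R_\alpha)$, which are read from the combinatorial data of $X$.

\begin{teo}\label{th:main}
Let $X$ be a spherical $G$-variety and let $D$ be a $B$-stable $\Qbb$-divisor with $K_X+D$ $\Qbb$-Cartier. The following conditions are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The pair $(X,D)$ is klt (resp. lc).
\item The coefficients of $w\cdot D$ are $<1$ (resp. $\leq1$) for every $w\in W'$ such that $\langle\chi_D,\gamma^\vee\rangle<0$ for all the positive roots $\gamma$ that $w$ makes negative.
\item We have $\varphi(D)<1$ (resp. $\leq1$) for every $\varphi\in\Phi(X)$.
\end{enumerate}
\end{teo}

We begin with the case where no reflection is needed.

\begin{prop}\label{prop:dom}
If the coefficients of $D$ are $<1$ (resp. $\leq1$) and $\delta_\alpha(D)\leq1$ for all $\alpha\in\Scal'$, then $(X,D)$ is klt (resp. lc).
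\end{prop}

\begin{proof}
We treat the klt case; the lc case is the same with weak inequalities. Exceptional divisors are handled as in \cite{AB,Pas16}. By \ref{S:can}, the $\Qbb$-Cartier divisor $-K_X-D$ is effective with support $X\setminus X^\circ$. So its pull-back $-K_V-D_V$ has a positive coefficient along each exceptional divisor $E$ of $f$. This coefficient is $1-d_E(D_V)$. Thus all the coefficients of $D_V$ are $<1$. Note also that $\delta_\alpha(D_V)\leq1$ for every simple root $\alpha$, by \ref{S:col}.

Let $v$ be a $B$-invariant divisorial valuation on $V$, with center $Z$. We prove that $A_{D_V}(v)>0$ by induction on the codimension of $Z$. If $Z$ is a divisor, this is clear. If $Z$ is $G$-stable, then $D_V$ has simple normal crossings near the generic point of $Z$ by \ref{S:tor}, and Remark~\ref{rem:snc} applies. Otherwise $Z$ is not $P_\alpha$-stable for some $\alpha\in\Scal$. The center of $v^\alpha$ is then larger than $Z$, and $A_{D_V}(v)\geq A_{D_V}(v^\alpha)>0$ by Proposition~\ref{prop:ineq} and induction.
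\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Again we write the klt case only. Recall that $\langle\chi_D,\alpha^\vee\rangle=1-\delta_\alpha(D)$.

(i)$\Rightarrow$(ii). Let $w=s_{\alpha_l}\cdots s_{\alpha_1}$ be a reduced expression, and put $D_i=s_{\alpha_i}\cdots s_{\alpha_1}\cdot D$. The roots $\gamma_i=s_{\alpha_1}\cdots s_{\alpha_{i-1}}(\alpha_i)$ are the positive roots made negative by $w$. So $1-\delta_{\alpha_i}(D_{i-1})=\langle\chi_D,\gamma_i^\vee\rangle<0$. By Theorem~\ref{th:refl}, the pairs $(X,D_i)$ are klt one after another. In particular the coefficients of $D_l=w\cdot D$ are $<1$.

(i)$\Rightarrow$(iii). We argue by induction on the number of steps that produce $\varphi$, for all klt pairs $(X,D)$ at once. The case $\varphi=d_E$ is clear. Let $\varphi=\psi\circ s_\alpha$ with $\vec\psi(R_\alpha)<0$. If $\delta_\alpha(D)\leq1$, then $\varphi(D)\leq\psi(D)<1$ by \eqref{eq:phi}. Otherwise $(X,s_\alpha\cdot D)$ is klt by Theorem~\ref{th:refl}, so $\varphi(D)=\psi(s_\alpha\cdot D)<1$.

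(ii) or (iii) $\Rightarrow$ (i). Both conditions imply that the coefficients of $D$ are $<1$. Let $N(D)$ be the number of positive roots $\gamma$ in the span of $\Scal'$ with $\langle\chi_D,\gamma^\vee\rangle<0$. We use induction on $N(D)$. By Proposition~\ref{prop:dom}, we may assume that $\delta_\alpha(D)>1$ for some $\alpha\in\Scal'$. Then $D'=s_\alpha\cdot D$ satisfies $N(D')=N(D)-1$. By Theorem~\ref{th:refl}, it is enough to show that each of (ii) and (iii) passes from $D$ to $D'$.

Let $w$ be as in (ii) for $D'$, and let $I$ be the set of positive roots that it makes negative. We have $\alpha\notin I$, because $\langle\chi_{D'},\alpha^\vee\rangle>0$. So the positive roots made negative by $ws_\alpha$ form the set $\{\alpha\}\cup s_\alpha(I)$, and $\chi_D$ is negative on their coroots. Hence (ii) for $D$ applies to $(ws_\alpha)\cdot D=w\cdot D'$.

Now assume (iii) for $D$, and let $\varphi\in\Phi(X)$. If $\vec\varphi(R_\alpha)<0$, then $\varphi\circ s_\alpha\in\Phi(X)$, so $\varphi(D')<1$. Otherwise $\varphi(D')\leq\varphi(D)<1$ by \eqref{eq:phi}.
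\end{proof}

We can now say exactly how far the theorem of \cite{Pas16} extends.

\begin{cor}
Consider the following property of $X$: for every effective $B$-stable $\Qbb$-divisor $D$ with $K_X+D$ $\Qbb$-Cartier, the pair $(X,D)$ is klt if and only if $\lfloor D\rfloor=0$.
\begin{enumerate}
\item The property holds if $R_\alpha$ is effective for all $\alpha\in\Scal'$, and in particular if $\Scal'=\emptyset$.
\item If $X$ is $\Qbb$-factorial, it holds only in that case. If $X$ is moreover complete, it holds if and only if no spherical root is a simple root or twice a simple root.
\end{enumerate}
\end{cor}

\begin{proof}
If all the $R_\alpha$ are effective, then $\Phi(X)$ consists of the $d_E$ alone. Suppose instead that $d_E(R_\alpha)<0$ and that $X$ is $\Qbb$-factorial. Let $D$ have coefficient $1-\varepsilon$ along every $B$-stable prime divisor. Then
$$d_E(s_\alpha\cdot D)=1-\varepsilon-(1-2\varepsilon)\,d_E(R_\alpha),$$
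which is $>1$ for small $\varepsilon>0$. So $(X,D)$ is not klt. Finally, $2R_\alpha$ is a nonzero principal divisor, so it is not effective when $X$ is complete.
\end{proof}

\begin{cor}
Let $X$ be $\Qbb$-Gorenstein, and let $D\neq0$ be an effective $B$-stable $\Qbb$-Cartier divisor. The log canonical threshold of $D$ is the minimum of $(1-\varphi(0))/\vec\varphi(D)$ over the $\varphi\in\Phi(X)$ with $\vec\varphi(D)>0$.
\end{cor}

\begin{proof}
The pair $(X,0)$ is klt by Proposition~\ref{prop:dom}. Apply Theorem~\ref{th:main}(iii) to the multiples of $D$.
\end{proof}

\begin{ex}
Let $\mathrm{GL}_n$ act by congruence on the space $X$ of symmetric $n\times n$ matrices. The $B$-stable prime divisors $E_1,\dots,E_n$ are defined by the leading principal minors. For $i<n$ we have $\delta_{\alpha_i}=2d_{E_i}$ and $R_{\alpha_i}=E_i-\frac12(E_{i-1}+E_{i+1})$, with $E_0=0$. Put $y_i=d_{E_i}-\frac12$. Then $s_{\alpha_i}$ changes the sign of $y_i$ and adds $y_i$ to $y_{i\pm1}$. So $\Phi(X)$ consists of the functions $\frac12+y_i+\dots+y_j$, and $(X,\sum d_iE_i)$ is klt if and only if
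$$d_i+\dots+d_j<\frac{j-i+2}{2}\qquad\text{for all }1\leq i\leq j\leq n.$$
In particular, the product of the leading principal minors has log canonical threshold $\frac{n+1}{2n}$.
\end{ex}

\section{Multiplier ideals}

The reflections of the previous section can be performed on valuations, by means of Lemma~\ref{lem:e}.

\begin{defi}
Let $\Vcal(V)$ be the smallest set of divisorial valuations on $V$ with the two following properties. It contains $\ord_E$ for every $B$-stable prime divisor $E$ of $V$. It contains $e_\alpha(v)$ whenever $\alpha\in\Scal'$, $v\in\Vcal(V)$ is $P_\alpha$-invariant, and $v(R_\alpha)<0$.
\end{defi}

By Lemma~\ref{lem:e} and induction, each $v\in\Vcal(V)$ is $B$-invariant and satisfies
$$A_{X,D}(v)=1-\varphi_v(D_V),$$
where $\varphi_v\in\Phi(V)$ is given by $\varphi_{\ord_E}=d_E$ and $\varphi_{e_\alpha(v)}=\varphi_v\circ s_\alpha$. Here we use that $\vec\varphi_v(R_\alpha)=v(R_\alpha)$. Let $\Delta$ be the sum of the $B$-stable prime divisors of $V$. By \eqref{eq:phi}, each step of the construction strictly increases $\varphi_v(\Delta)$. Since $\Phi(V)$ is finite, the number of steps is bounded, and $\Vcal(V)$ is finite.

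\begin{teo}\label{th:mult}
Let $X$ be a spherical $G$-variety with smooth toroidal resolution $V$, and let $D$ be a $B$-stable $\Qbb$-divisor with $K_X+D$ $\Qbb$-Cartier. The sections of $\Jcal(X,D)$ on an open set $\Omega\subset X$ are the functions $g\in\Ocal(\Omega\cap X^\circ)$ such that
$$v(g)>\varphi_v(D_V)-1\qquad\text{for all $v\in\Vcal(V)$ whose center on $X$ meets $\Omega$.}$$
In particular, the non-klt locus of $(X,D)$ is the union of the centers of the $v\in\Vcal(V)$ with $\varphi_v(D_V)\geq1$.
\end{teo}

\begin{rem}
\begin{enumerate}[label=(\roman*)]
\item If $\Scal'=\emptyset$, the theorem says that $\Jcal(X,D)=f_*\Ocal_V(-\lfloor D_V\rfloor)$, although $D_V$ need not have normal crossings.
\item In the example of the introduction, $R_\alpha=L-\frac12Q$. The set $\Vcal(\Pbb^2)$ consists of $\ord_Q$, $\ord_L$ and $e_\alpha(\ord_Q)$, and the last valuation has log discrepancy $\frac32-a-b$.
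\item We do not claim that the inequalities in Theorems~\ref{th:main} and~\ref{th:mult} are irredundant.
\end{enumerate}
\end{rem}

The proof identifies the valuations at which a multiplier ideal can jump. We give sets of valuations the topology of pointwise convergence. For a finite set $\afr$ of rational functions, we put $v(\afr)=\min_{g\in\afr}v(g)$.

\begin{defi}\label{def:iso}
Let $\Theta$ be a function on the divisorial valuations on a variety, homogeneous of degree one. We call $v$ an \emph{isolated zero} of $\Theta$ if $\Theta(v)=0$ and if $\Theta(v')>0$ for every divisorial $v'$ in a neighborhood of $v$ that has the same center as $v$ and is not proportional to $v$.

A \emph{test function} on $V$ is a function of the form
$$\Theta(v)=A_{V,\Gamma}(v)+\sum_{i}c_i\,v(\afr_i),$$
where $\Gamma$ is a $B$-stable $\Qbb$-divisor, the sum is finite, $c_i\in\Qbb_{\geq0}$, and the $\afr_i$ are nonempty finite subsets of $\Cbb[X^\circ]\setminus\{0\}$.
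\end{defi}

\begin{prop}\label{prop:iso}
A $B$-invariant isolated zero of a test function on $V$ is a multiple of an element of $\Vcal(V)$.
\end{prop}

\begin{proof}
Let $v$ be such a zero of a test function $\Theta$, written as above, and let $Z$ be its center. We use induction on the codimension $l$ of $Z$. If $l=1$, then $v$ is a multiple of $\ord_Z\in\Vcal(V)$. Assume that $l\geq2$.

\smallskip
\emph{Step 1: $Z$ is not $G$-stable.} Suppose that it is. Write the open set of \ref{S:tor} as $\Abb^1\times Y$, with $Y=\Abb^{l-1}\times Y_0$ and with coordinate $t$ on $\Abb^1$. On this open set, $\Gamma$ is the sum of a multiple of $\Div(t)$ and a divisor pulled back from $Y$. Also $\Cbb[X^\circ]\subset\Cbb(Y)[t,t^{-1}]$. So $\Theta$ has the form considered in Proposition~\ref{prop:conc}, with the single root $0$. The restriction $v_Y$ of $v$ to $\Cbb(Y)$ is nontrivial, because $l\geq2$. Hence $v=[v_Y;c,r]$, and $r>0$ because $v(t)>0$. This contradicts Proposition~\ref{prop:conc}.

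\smallskip
We may therefore choose $\alpha\in\Scal$ such that $Z$ is not $P_\alpha$-stable, and we use the notation of section~3. The center $Z_0=\overline{P_\alpha Z}$ of $v_0:=v^\alpha$ has codimension $l-1\geq1$, so $v_0$ is divisorial. For $\nu$ divisorial on $\Abb^1\times V$, put
$$\widehat\Theta(\nu)=A_{m^*\Gamma}(\nu)+\sum_ic_i\,\nu(\afr_i\circ m).$$

\smallskip
\emph{Step 2: $\hat v$ is an isolated zero of $\widehat\Theta$.} Clearly $\widehat\Theta(\hat v)=\Theta(v)=0$. Let $\nu$ be close to $\hat v$, with the same center $\widehat Z=m^{-1}(Z)$. The valuation $v':g\mapsto\nu(g\circ m)$ is close to $v$ and has center $Z$. Apply Proposition~\ref{prop:line} in the coordinates given by $\sigma$. We get $\widehat\Theta(\nu)=\Theta(v')+r'$ with $r'\geq0$, and $r'=0$ only if $\nu$ is the Gauss extension of $v'$ in these coordinates. So $\widehat\Theta(\nu)>0$ unless $\nu$ is proportional to $\hat v$.

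\smallskip
\emph{Step 3: $v=e_\alpha(v_0)$.} By \eqref{eq:pull}, $m^{-1}(X^\circ)$ contains the complement of $\{q=0\}$ in $\Abb^1\times X^\circ$. So for large $N$, the sets $\bfr_i=q^N(\afr_i\circ m)$ are contained in $\Cbb[X^\circ][t]$. With $C=N\sum_ic_i$, we have
$$\widehat\Theta(\nu)=A_{\pr^*\Gamma}(\nu)-\sum_E(d_E(\Gamma)+C)\,\nu(q_E)+\sum_ic_i\,\nu(\bfr_i).$$
Write $\hat v=[v_0;c,r]$. If $r=0$, then $\hat v=[v_0;0,0]=\hat v_0$, so $v=v_0$. This is impossible, since $Z\neq Z_0$. So $r>0$, and Proposition~\ref{prop:conc} shows that $q$ has two roots and that $\hat v=v_0^\sharp$, with $v_0(h)=2r>0$. In other words, $\alpha\in\Scal'$, $v_0(R_\alpha)<0$ and $v=e_\alpha(v_0)$.

\smallskip
\emph{Step 4: $v_0$ is an isolated zero of a test function.} Write each element of $\bfr_i$ as $\sum_jg_j(t-a_0)^j$. Let $\cfr_i\subset\Cbb[X^\circ]$ be the set of all the nonzero functions $g_j^2h^j$ obtained in this way. Every divisorial valuation $v_1$ satisfies
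$$v_1^\sharp(\bfr_i)=\tfrac12v_1(\cfr_i)\qquad\text{and}\qquad v_1^\sharp(q)=v_1(h)=-2v_1(R_\alpha).$$
Consider the test function
$$\Theta'(v_1)=A_{s_\alpha\cdot\Gamma-2CR_\alpha}(v_1)+\sum_i\frac{c_i}{2}\,v_1(\cfr_i).$$
By \eqref{eq:sharp}, we have $\Theta'(v_1)=\widehat\Theta(v_1^\sharp)$ whenever $v_1(a_0)\geq0$ and $v_1(h)\geq0$. In particular $\Theta'(v_0)=0$.

The subvariety $\widehat Z$ dominates $Z_0$ under $\pr$ and has the same dimension. So its ideal in $\Ocal_{V,Z_0}[t]$ is maximal, generated by the maximal ideal of $\Ocal_{V,Z_0}$ and a monic polynomial $\psi$. Let $v_1$ be close to $v_0$, with center $Z_0$. The map $v_1\mapsto v_1^\sharp$ is continuous. Hence $v_1^\sharp$ is close to $\hat v$, and we have $v_1(h)>0$ and $v_1^\sharp(\psi)>0$. As $\psi$ is monic with coefficients in $\Ocal_{V,Z_0}$, this forces $v_1^\sharp(t)\geq0$. It follows that $v_1(a_0)\geq0$ and that $v_1^\sharp$ has center $\widehat Z$. By Step~2, $\Theta'(v_1)=\widehat\Theta(v_1^\sharp)>0$ unless $v_1$ is proportional to $v_0$.

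\smallskip
By induction, $v_0$ is a multiple of an element of $\Vcal(V)$. By Step~3, so is $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mult}]
Since $\Jcal(X,D)=f_*\Jcal(V,D_V)$, we may assume that $X=V$. Let $\Jcal'$ be the sheaf described in the statement. Clearly $\Jcal(V,D)\subset\Jcal'$, and we prove the other inclusion.

We make two reductions. First, $V$ is covered by $G$-stable quasi-projective open sets $V'$ \cite{Sum}, and $\Vcal(V')\subset\Vcal(V)$. So we may assume that $V$ is quasi-projective. Second, adding an integral $B$-stable divisor $L$ to $D$ multiplies both sheaves by $\Ocal_V(-L)$. So we may assume that $\lfloor D\rfloor=0$. Then $\Jcal'$ is a $B$-stable coherent ideal of $\Ocal_V$, trivial on $X^\circ$, and
\begin{equation}\label{eq:Jprime}
v(\Jcal')+A_D(v)>0\qquad\text{for all }v\in\Vcal(V).
\end{equation}

Let $\pi:Y\to V$ be a log resolution of $\Jcal'$ and $\Delta$, obtained by blowing up smooth $B$-stable centers. Let $F_1,\dots,F_s$ be the components of $\pi^{-1}(\Delta)$; they include all the exceptional divisors. Put
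$$v_j=\ord_{F_j},\qquad \mu_j=v_j(\Delta)>0,\qquad \kappa_j=v_j(\Jcal')+A_D(v_j).$$
If all the $\kappa_j$ are positive, Remark~\ref{rem:snc} gives $v(\Jcal')+A_D(v)>0$ for every divisorial $v$, so $\Jcal'\subset\Jcal(V,D)$. Suppose then that some $\kappa_j$ is $\leq0$.

We use the standard tie-breaking argument. Let $H$ be an effective exceptional divisor such that $-H$ is $\pi$-ample. For large $N$, write $NH+\sum_jj\mu_jF_j=\sum_jb_jF_j$. Then the ratios $b_j/\mu_j$ are pairwise distinct, and $\Ocal_Y(-\sum_jb_jF_j)=\bfr\Ocal_Y$ for an ideal $\bfr\subset\Ocal_V$. For a small rational $\varepsilon>0$, the minimum $\lambda$ of the numbers $(\kappa_j+\varepsilon b_j)/\mu_j$ is attained at a single index $j_0$. This index also minimizes $\kappa_j/\mu_j$, so $\kappa_{j_0}\leq0$. The function
$$\Theta(v)=A_{D+\lambda\Delta}(v)+v(\Jcal')+\varepsilon\,v(\bfr)$$
is the log discrepancy of the pair $\bigl(Y,\sum_j(1-\kappa_j-\varepsilon b_j+\lambda\mu_j)F_j\bigr)$. In this pair, $F_{j_0}$ has coefficient $1$ and the other coefficients are $<1$. By Remark~\ref{rem:snc}, $v_{j_0}$ is an isolated zero of $\Theta$.

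Moreover, $\Theta$ is a test function. Indeed, let $\mathcal I$ be a nonzero coherent ideal of $\Ocal_V$. There is an ample $B$-stable divisor $L$ such that $\mathcal I\otimes\Ocal_V(L)$ is generated by a finite set $\afr$ of nonzero global sections. Then $\afr\subset\Cbb[X^\circ]$ and $v(\mathcal I)=v(\afr)+v(L)$. The term $v(L)$ is absorbed by changing the divisor $D+\lambda\Delta$.

By Proposition~\ref{prop:iso}, $v_{j_0}$ is a multiple of an element of $\Vcal(V)$. So $\kappa_{j_0}>0$ by \eqref{eq:Jprime}, a contradiction. This proves the formula for $\Jcal(X,D)$. The description of the non-klt locus is the case $g=1$.
\end{proof}

\section{Two results on valuations}

No group acts in this section, and it does not rely on sections 3 to~5. Let $Y$ be a smooth variety with function field $K$, let $\Gamma$ be a $\Qbb$-divisor of $Y$, and let $\pr:\Abb^1\times Y\to Y$ be the projection. The first result is classical (it describes the points of type~2 of the Berkovich line \cite{Ber}), and we include a proof in the form that we need.

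\begin{prop}\label{prop:line}
The divisorial valuations on $\Abb^1\times Y$ that are nontrivial on $K$ are exactly the valuations $[v;c,r]$, where $v$ is divisorial on $Y$, $v(c)\geq0$ and $r\in\Qbb_{\geq0}$. They satisfy
$$A_{\pr^*\Gamma}([v;c,r])=A_\Gamma(v)+r .$$
For $r=0$, the valuation $[v;c,r]$ is the Gauss extension of $v$.
\end{prop}

\begin{proof}
Let $\nu$ be divisorial, with nontrivial restriction $v$ to $K$. The residue field of $\nu$ has transcendence degree $\dim Y$. That of $v$ therefore has transcendence degree $\dim Y-1$. So $v$ is divisorial \cite[Lemma~2.45]{KM}, and the residue field extension is transcendental.

Extend $\nu$ to $\overline K(t)$, compatibly with the chosen extension of $v$. Suppose that for every $c\in\overline K$ there is $c'\in\overline K$ with $\nu(t-c')>\nu(t-c)$. Then $t-c$ equals $c'-c$ up to a term of higher valuation. So every nonzero element of $\overline K(t)$ equals an element of $\overline K$ up to such a term, and the residue field extension is algebraic, a contradiction. Hence $r=\nu(t-c)$ is maximal for some $c$. By maximality, $\nu(t-a)=\min(r,v(c-a))$ for all $a\in\overline K$, so $\nu=[v;c,r]$. The inequalities on $c$ and $r$ express that $\nu(t)\geq0$.

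Conversely, let $v$, $c$ and $r$ be given. For a divisorial valuation $\lambda\ord_F$ and a rational form $\omega$ of top degree, put $A(\lambda\ord_F,\omega)=\lambda(1+\ord_F\omega)$. By the Hurwitz formula, this number is unchanged when the valuation is extended to a finite extension of the field. Divisoriality is unchanged too, so we may assume that $c\in K$. Let $v$ be a multiple of $\ord_F$. Then $[v;c,r]$ is monomial, with rational weights, in $t-c$ and a local equation of $F$. So it is divisorial. Since $\omega\wedge dt=\omega\wedge d(t-c)$, we get
$$A([v;c,r],\omega\wedge dt)=A(v,\omega)+r.$$
Take for $\omega$ a generator of the canonical sheaf of $Y$ at the center of $v$, and subtract $v(\Gamma)$ from both sides. This gives the formula. The last assertion holds because $v(c)\geq0$.
\end{proof}

\begin{prop}\label{prop:conc}
Let $q_1,\dots,q_s\in K[t]$ be monic polynomials that have, all together, at most two distinct roots in $\overline K$. Let
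$$\Theta(\nu)=A_{\pr^*\Gamma}(\nu)+\sum_ke_k\,\nu(q_k)+\sum_ic_i\,\nu(\bfr_i),$$
where $e_k\in\Qbb$, $c_i\in\Qbb_{\geq0}$, and the $\bfr_i$ are finitely many nonempty finite subsets of $K[t]\setminus\{0\}$. Suppose that $\nu=[v;c,r]$, with $r>0$, is an isolated zero of $\Theta$ in the sense of Definition~\ref{def:iso}. Then there are two distinct roots $a_1$ and $a_2$, we have $r=v(a_1-a_2)$, and $\nu=[v;a_1,r]$.
\end{prop}

\begin{proof}
If some root $a_1$ satisfies $v(c-a_1)\geq r$, we replace $c$ by $a_1$; this does not change $\nu$. Suppose that the conclusion is false. Then no root $a$ satisfies $v(c-a)=r$.

Consider the valuations $\nu_\rho=[v;c,\rho]$ for rational $\rho>0$. They depend continuously on $\rho$. They are pairwise non-proportional, since they all extend $v$ and have different log discrepancies. They also have the same center. Indeed, if $Z$ is the center of $v$ and $g\in\Ocal_{Y,Z}[t]$, then $\nu_\rho(g)>0$ if and only if $v(g(c))>0$. As $\nu_r$ is an isolated zero, the function $\rho\mapsto\Theta(\nu_\rho)$ has a strict local minimum at $r$.

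But this function is concave near $r$. The term $A_{\pr^*\Gamma}(\nu_\rho)$ is affine by Proposition~\ref{prop:line}. Each $\nu_\rho(q_k)$ is a sum of terms $\min(\rho,v(c-a))$ with $v(c-a)\neq r$, so it is affine near $r$. Each $\nu_\rho(\bfr_i)$ is a minimum of affine functions of $\rho$, and $c_i\geq0$. A concave function has no strict local minimum at an interior point, so we have a contradiction.
\end{proof}

\end{document}
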